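# Determinantal Formulas for Hurwitz Numbers with Arbitrary Ramification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kazaryan and Lando computed, as explicit functions of the degree $n$, three families of rational Hurwitz numbers with two degenerate ramification points. We obtain such a formula for any number of degenerate points of arbitrary types. It presents every rational Hurwitz number as a coefficient in an explicit determinant whose size does not depend on $n$. As a consequence, the degree of every stratum of codimension $\kappa$ in the space of rational functions equals $n^{n-3-\kappa}$ times a polynomial in $n$. We find the degree of this polynomial and its constant term, which never vanishes. For arbitrary genus, a second determinantal formula expresses all Hurwitz numbers through the numbers of coverings with only simple ramification. We also bound the power of $n$ in the denominator in every genus and determine exactly when the bound is attained.

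## § 1. Introduction

### 1.1. Hurwitz numbers with several degenerate points

Fix $c\ge1$ points of the sphere and nonempty *reduced partitions* $\alpha=(\alpha_1,\dots,\alpha_c)$. The parts of $\alpha_i$ are the multiplicities, decreased by one, of the critical points over the $i$th point. Set
$$|\alpha|=\sum|\alpha_i|,\qquad \kappa=|\alpha|-c,\qquad r=2n+2g-2-|\alpha|,\qquad \operatorname{aut}\alpha=\prod|\operatorname{Aut}\alpha_i| .$$
The *Hurwitz number* $h_{g,n;\alpha}$ counts, with weights $1/|\operatorname{Aut}f|$, connected coverings $f$ of genus $g$ and degree $n$ with this ramification and with $r$ further fixed simple ramification points. The number $\kappa$ is the codimension of the corresponding stratum in the Hurwitz space.

Label the prescribed critical points by the set $J=\{1,\dots,N\}$, where $N=\sum\ell(\alpha_i)$, and let $k_1,\dots,k_N\ge2$ be their multiplicities. We write $i\sim j$ if the points $i$ and $j$ lie in the same fiber. For $g=0$ and $c=1$, Hurwitz's formula [8] reads
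$$h_{0,n;\alpha}=\frac{r!}{\operatorname{aut}\alpha}\prod_j\frac{k_j^{k_j}}{k_j!}\cdot\frac{n^{n-|\alpha|-3}}{(n-\sum k_j)!}.\tag{1.1}$$

For $g=0$ and $c=2$, Kazaryan and Lando [9, Theorem 1.2] settled the three cases of codimension two, one of which is due to Zvonkine. Duchi, Poulalhon and Schaeffer [4] gave a sum over forests for all rational numbers with $c=2$, and proved the Kazarian–Zvonkine conjecture on their polynomial dependence on $n$. Other formulas and recursions for $c=2$ appear in [3], [10].

For arbitrary $c$ and $g$, consider the series
$$F_{g,\alpha}=\operatorname{aut}\alpha\sum_n\frac{h_{g,n;\alpha}}{r!}\,q^n,\qquad T=\sum_{n\ge1}\frac{n^{n-1}}{n!}q^n=qe^T .$$
Zvonkine [21] proved that $F_{g,\alpha}$ is a Laurent polynomial in $1-T$, and Sage [17] found the asymptotics of its coefficients. Their induction on $c$ allows one to compute these series one at a time. We are not aware of an earlier general formula, explicit in $n$, for $c\ge3$.

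### 1.2. Description of main results

Put $k_0=n$. For $0\le i\le N$ and $j\in J$, $i\ne j$, define
$$E_{ij}=\frac{z_j}{1-uz_j^2}\times\begin{cases}1+uz_j,& i=0,\\[1mm] \dfrac{z_i}{z_j-z_i},& i\sim j,\\[3mm] \dfrac{uz_iz_j}{1-uz_iz_j}&\text{otherwise,}\end{cases}\qquad\quad e_{ij}=k_i\,z_j\frac{\partial E_{ij}}{\partial z_j}.\tag{1.2}$$
Let $M$ be the $N\times N$ matrix with entries
$$M_{1i}=\delta_{1i}+\tfrac12(k_i-1+k_iuz_i),$$
$$M_{jj}=\sum_{0\le i\le N,\ i\ne j}e_{ij},\qquad M_{ji}=-e_{ij}\qquad(j\ge2,\ i\ne j).$$

**Theorem 1.1.** *For all ramification data and all $n$ with $r\ge0$,*
$$h_{0,n;\alpha}=\frac{r!}{n\,k_1^2k_2\cdots k_N\operatorname{aut}\alpha}\;[u^nz_1^{k_1}\cdots z_N^{k_N}]\ \Bigl(uz_1-\frac1{z_1}\Bigr)\,e^{u(n+k_1z_1+\dots+k_Nz_N)}\det M .$$
*The Laurent coefficients at zero are extracted successively in $z_N,\dots,z_1,u$.*

The extraction in $z$ leaves $e^{nu}$ times a polynomial in $n$ and $u$, and $[u^n]\,u^be^{nu}=n^{n-b}/(n-b)!$. One finite calculation therefore gives the answer for all $n$. The answer has the following shape.

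**Theorem 1.2.** *For all ramification data,*
$$h_{0,n;\alpha}=\frac{r!}{n!}\,n^{n-3-\kappa}P(n),$$
*where $P$ is a polynomial of degree exactly $\kappa+N$, and*
$$P(0)=(-1)^{\kappa+N}\frac{(|\alpha|+1)!}{\operatorname{aut}\alpha}\prod_{j=1}^N\frac{k_j^{k_j}}{k_j!}\prod_{i=1}^c\frac{(|\alpha_i|+\ell(\alpha_i)-1)!}{(|\alpha_i|+1)!}\ne0 .$$

This extends the Kazarian–Zvonkine polynomiality to any number of degenerate points, with the optimal power of $n$.

To treat all genera at once, put $q=\beta^2Q$, $D=Q\,\partial/\partial Q$, and
$$\mathcal F_J=\operatorname{aut}\alpha\sum_{g,n}h_{g,n;\alpha}\,Q^n\frac{\beta^r}{r!}=\sum_g\beta^{2g-2-|\alpha|}F_{g,\alpha}.$$
Let $\mathcal H(Q,\beta)$ be the analogous series for coverings with only simple ramification. Define
$$\chi_\pm(x)=\sum_{m\ge0}x^{-m}\Bigl[D^{-1}\bigl(\partial_\beta\mp\tfrac12D^2\mp(D^2\mathcal H)\bigr)\Bigr]^m1,$$
$$K(x,y)=(x-y-D)^{-1}\bigl(\chi_-(x)\chi_+(y)\bigr),\qquad C_{ij}=1+\frac{k_ik_j}{(x_i-x_j-k_i)(x_i-x_j+k_j)} .$$
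Here $(D^2\mathcal H)$ acts by multiplication and $D^{-1}Q^n=Q^n/n$. We shall see that $K-1/(x-y)$ is a power series in $1/x$ and $1/y$. Write $(x)_k=x(x-1)\cdots(x-k+1)$. The symbol $\operatorname{Res}$ means taking the coefficients of $x_j^{-1}$ at infinity successively, in decreasing order of $j$.

**Theorem 1.3.** *For $I\subset J$ set*
$$\Delta_I=\operatorname{Res}\ \prod_{j\in I}\frac{-(x_j)_{k_j}}{k_j}\prod_{\substack{i<j\text{ in }I\\ i\not\sim j}}C_{ij}^{-1}\ \det\Bigl(K\bigl(x_i+\tfrac12,\,x_j-k_j+\tfrac12\bigr)\Bigr)_{i,j\in I}.$$
*Then*
$$\mathcal F_J=\sum_\pi(-1)^{|\pi|-1}(|\pi|-1)!\prod_{I\in\pi}\Delta_I,$$
*where $\pi$ runs over the set partitions of $J$.*

The analogue of Theorem 1.2 in arbitrary genus involves the sequence $A_n=\sum_{i=1}^{n-1}\binom ni i^i(n-i)^{n-i}$.

**Theorem 1.4.** *Let $d=\kappa+3-2g$. There are unique polynomials $P,\widetilde P$ such that*
$$h_{g,n;\alpha}=\frac{r!}{n!}\Bigl(n^{n-\max(d,0)}P(n)+A_n\widetilde P(n)\Bigr).$$
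*For $d\ge1$, we have $P(0)\ne0$ if and only if $g\le\sum_i\lfloor|\alpha_i|/2\rfloor$. In particular, the exponent is optimal whenever $2g\le\kappa$.*

A representation of this kind with an unspecified exponent is Zvonkine's theorem. The new assertions are the value of the exponent and the criterion for its optimality.

### 1.3. The structure of the paper

In § 2 we write Hurwitz numbers as cumulants of functions on Young diagrams. In § 3 we reduce the rational case to a sum over trees and prove Theorem 1.1. Theorems 1.3 and 1.4 are proved in § 4. In § 5 we deduce Theorem 1.2 and give examples.

## § 2. Hurwitz numbers as cumulants

This section collects the facts about characters that we need.

### 2.1. Averages over Young diagrams

Let $c_\square$ denote the content of a box. Give a Young diagram $\lambda$ the weight
$$w(\lambda)=\Bigl(\frac{\dim\lambda}{|\lambda|!}\Bigr)^2Q^{|\lambda|}e^{\beta\sum c_\square}.$$
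We write $\langle f\rangle$ for the normalized average and $\langle f_1;\dots;f_l\rangle$ for the joint cumulant. Let $\Lambda$ be the algebra generated by the functions
$$p_m(\lambda)=\sum_{\square\in\lambda}\bigl((c_\square+\tfrac12)^m-(c_\square-\tfrac12)^m\bigr),\qquad m\ge1.$$
Thus $p_1=|\lambda|$ and $p_2=2\sum c_\square$.

For a partition $\mu$, let $f_\mu(\lambda)$ be the eigenvalue, in the representation $\lambda$, of the sum of the products of all ordered tuples of disjoint cycles of lengths $\mu_1,\mu_2,\dots$. Parts equal to $1$ are allowed. The functions $f_\mu$ form a basis of $\Lambda$ [12].

Let $J_1,\dots,J_c$ be the classes of the relation $\sim$. Call a nonempty subset of $J$ *pure* if it lies in one class. For $I\subset J$, put $a(I)=\sum_{j\in I}(k_j-1)$. Let $f_I$ be the product over $i$ of the functions $f_\mu$ with $\mu=(k_j)_{j\in I\cap J_i}$. Define $\mathcal F_I$ like $\mathcal F_J$, prescribing only the critical points in $I$.

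The Frobenius formula counts possibly disconnected coverings. Splitting them into connected components gives $\sum w(\lambda)=e^{\mathcal H}$ and
$$\langle f_I\rangle=\sum_{\pi}\prod_{B\in\pi}\mathcal F_B,\tag{2.1}$$
where $\pi$ runs over the set partitions of $I$.

Introduce commuting variables $\varepsilon_j$ with $\varepsilon_j^2=0$, and put $\varepsilon_I=\prod_{j\in I}\varepsilon_j$. The sum $\sum\varepsilon_If_I$ factors over the classes $J_i$. Hence it equals $\exp\sum_{B\text{ pure}}\varepsilon_BL_B$ for certain $L_B\in\Lambda$. Taking the logarithm in (2.1), we obtain
$$\mathcal F_J=\sum\langle L_{B_1};\dots;L_{B_l}\rangle,\tag{2.2}$$
the sum being over the partitions $\{B_1,\dots,B_l\}$ of $J$ into pure blocks.

### 2.2. The residue formula for characters

Set
$$R_\lambda(x)=\exp\Bigl(-\sum_m\frac{p_m}{mx^m}\Bigr),\qquad H_\lambda(x)=x\,\frac{R_\lambda(x-\frac12)}{R_\lambda(x+\frac12)}=x\prod_{\square\in\lambda}\Bigl(1-\frac1{(x-c_\square)^2}\Bigr).$$
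The zeros and poles of $H_\lambda$ are simple. They are the contents of the addable and the removable boxes, respectively. If $\lambda^+=\lambda\cup\square$, then the residue of $1/H_\lambda$ at $c_\square$ is Kerov's transition probability $\dim\lambda^+/(|\lambda^+|\dim\lambda)$, see [11].

The generalized Frobenius formula of Rattan and Śniady [16] states that, for pure $B$,
$$f_B=\operatorname{Res}\ \prod_{j\in B}\frac{-H_\lambda(x_j)H_\lambda(x_j-1)\cdots H_\lambda(x_j-k_j+1)}{k_j^2}\prod_{i<j\text{ in }B}C_{ij}.\tag{2.3}$$
Expand the last product as a sum over graphs on $B$ with edge weights $C_{ij}-1$. The residue factors over the connected components of a graph. Therefore $L_B$ is obtained from (2.3) by retaining only the connected graphs.

## § 3. Rational coverings

In this section $q$ is fixed and we take the leading term in $\beta$. Only trees contribute to it. The dependence on $n$ is then found by Lagrange inversion in one variable.

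### 3.1. The limit shape

Put $m_b(\lambda)=\beta^2\sum(\beta c_\square)^b$ for $b\ge0$, and
$$H(x;m)=x\exp\Bigl(-\sum_{b\ge0}(b+1)m_bx^{-b-2}\Bigr).$$
The coefficients of $\widetilde H_\lambda(x)=\beta H_\lambda(x/\beta)$ at infinity are polynomials in $\beta$ and the $m_b$. At $\beta=0$ these polynomials become the coefficients of $H(x;m)$.

Replace the factor $e^{\beta\sum c_\square}$ in $w(\lambda)$ by $\prod e^{\Phi(\beta c_\square)}$, where $\Phi(x)=\sum\Phi_bx^b$ has formal coefficients. The contents are the eigenvalues of the Jucys–Murphy elements. So the logarithm of the total weight counts transitive factorizations of the identity into transpositions, with $\beta$ recording their number. Such a factorization in $S_n$ has at least $2n-2$ factors. Hence the logarithm has the form $\beta^{-2}W(\Phi)+O(1)$, and
$$\langle m_{b_1};\dots;m_{b_l}\rangle=\beta^{2l-2}\Bigl(\frac{\partial^lW}{\partial\Phi_{b_1}\cdots\partial\Phi_{b_l}}+O(\beta^2)\Bigr).\tag{3.1}$$

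The next lemma is a formal version of the limit shape found by Marshakov and Nekrasov [14]. We prove it by Nekrasov's cancellation of poles, cf. [6].

**Lemma 3.1.** *Let $x(z)=z^{-1}+s+uz$, where the series $u,s$ in $q$ are determined by*
$$u=q\exp\bigl([z^0]\Phi(x(z))\bigr),\qquad s=[z^1]\Phi(x(z)).$$
*Let $\Phi_+(z)$ be the part of $\Phi(x(z))$ containing the positive powers of $z$. Then for $m_b=\partial W/\partial\Phi_b$ we have*
$$H(x(z);m)=z^{-1}e^{\Phi_+(z)}.$$

*Proof.* Let $\lambda^+=\lambda\cup\square$ have transition probability $\rho$. At $x=\beta c_\square$ the residue of $1/\widetilde H_\lambda$ is $\rho$. Since $\widetilde H_{\lambda^+}=\widetilde H_\lambda\cdot(1-\beta^2/(x-\beta c_\square)^2)$, the residue of $\widetilde H_{\lambda^+}$ there is $-\beta^2/\rho$. The ratio of the weights of $\lambda^+$ and $\lambda$ is $q\beta^{-2}\rho^2e^{\Phi(\beta c_\square)}$. Thus all the poles of $\langle\widetilde H_\lambda+qe^{\Phi(x)}/\widetilde H_\lambda\rangle$ cancel in pairs, and its expansion at infinity has no negative powers of $x$.

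By (3.1), averages factor in the limit $\beta\to0$. Hence $H=H(x;m)$ satisfies two conditions: $H=x+O(1/x)$, and $H+qe^\Phi/H$ has no negative powers of $x$. They determine $H$ order by order in $q$.

The series $z^{-1}e^{\Phi_+}$ satisfies the first condition by the equation for $s$. By the equation for $u$ and the symmetry $x(z)=x(1/(uz))$, for this series
$$H+qe^\Phi/H=z^{-1}e^{\Phi_+(z)}+uz\,e^{\Phi_+(1/(uz))}.$$
At each order in $\Phi$, the right-hand side is a Laurent polynomial invariant under $z\mapsto1/(uz)$, and so a polynomial in $x$. The lemma is proved. ∎

Each coefficient in $q$ of the series in the lemma is polynomial in $e^{\Phi_0},\Phi_1,\Phi_2,\dots$. We may therefore substitute $\Phi=x+\varphi(x)$, where $\varphi$ is a polynomial with nilpotent coefficients. The original weight corresponds to $\Phi=x$.

### 3.2. Reduction to trees

For pure $B$, define a polynomial in the $m_b$ by
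$$S_B(m)=\operatorname{Res}\ \prod_{j\in B}\frac{-H(x_j;m)^{k_j}}{k_j^2}\sum_{\text{trees on }B}\ \prod_{\text{edges }ij}\frac{k_ik_j}{(x_i-x_j)^2},\tag{3.2}$$
and put $S=\sum\varepsilon_BS_B$.

**Lemma 3.2.** *Let $m$ and $\varphi=\sum\varphi_bx^b$ be the solution of*
$$\varphi_b=\frac{\partial S}{\partial m_b}(m),\qquad m_b=\frac{\partial W}{\partial\Phi_b}(x+\varphi).\tag{3.3}$$
*Then $F_{0,\alpha}=[\varepsilon_J]\,\Theta$, where $\Theta=\sum_{B\ni1}\varepsilon_BS_B(m)$.*

*Proof.* The solution exists and is unique because the $\varepsilon_j$ are nilpotent.

Substitute $x_j\mapsto x_j/\beta$ in the connected part of (2.3). The vertex $j$ acquires the factor $\beta^{-k_j-1}$, and an edge becomes $\beta^2k_ik_j/(x_i-x_j)^2+O(\beta^3)$. Consequently,
$$\beta^{a(B)}L_B=\beta^{-2}\bigl(S_B(m(\lambda))+O(\beta)\bigr),$$
where the expression in parentheses is a polynomial in $\beta$ and the $m_b(\lambda)$.

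Insert this in (2.2) and expand each polynomial around the mean values of the $m_b$. The Leonov–Shiryaev formula for cumulants of products [13] turns $\beta^{|\alpha|}\mathcal F_J$ into a finite sum over connected bipartite graphs. A white vertex is a block $B$ and carries a derivative of its polynomial, of order equal to the valency. A black vertex of valency $l\ge2$ carries a cumulant (3.1).

Each edge contributes $\beta^2$ and each vertex $\beta^{-2}$. So the coefficient $F_{0,\alpha}$ of $\beta^{-2}$ is the sum over trees, with derivatives of $S$ and $W$ at the vertices. Root each tree at the block containing $1$. By Taylor's formula, (3.3) is the recursion for the sums over the branches, and $\Theta$ is the sum over the rooted trees. ∎

### 3.3. Change of variables

Apply Lemma 3.1 with $\Phi=x+\varphi$. It gives
$$H=z^{-1}e^{uz+\eta(z)},\qquad u=qe^{u+V},\tag{3.4}$$
where $\eta$ is the positive part of $\varphi(x(z))$ and $V=([z^0]+[z^1])\varphi(x(z))$.

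In (3.2) substitute $x_j=x(z_j)$, using $[x^{-1}]f=-[z^{-1}]\,f\,dx/dz$. The parameter $s$ disappears, since only the differences and the differentials of the $x_j$ occur.

We have $\sum_b y^b\,\partial\log H(x;m)/\partial m_b=\partial_x(x-y)^{-1}$. By (3.3), $\varphi(y)$ is therefore obtained from $S$ by inserting $\sum_{j\in B}k_j\partial_{x_j}(x_j-y)^{-1}$ under each residue. For $y=x(z)$ we use the identity
$$\frac1{x(z_j)-x(z)}=\frac{z_j}{1-uz_j^2}\Bigl(\frac z{z-z_j}+\frac{uzz_j}{1-uzz_j}\Bigr),\tag{3.5}$$
expanded in powers of $z_j$. Its first summand contains the nonpositive powers of $z$. Its second summand, which we denote by $E(z,z_j)$, contains the positive ones. Thus $\eta(z)$ and $V$ are obtained from $S$ by inserting, respectively,
$$\sum_{j\in B}k_j\,\partial_{x_j}E(z,z_j)\qquad\text{and}\qquad\sum_{j\in B}k_j\,\partial_{x_j}E_{0j}.$$
These relations involve neither $s$ nor $q$. By iteration they determine $\eta$, $V$ and $\Theta$ as polynomials in $u$.

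To carry out the iteration, expand the factor $e^{k_i\eta(z_i)}$ at every vertex $i$. The result is a sum over rooted trees on subsets of $J$, in which an edge from a parent $i$ to a child $j$ is of one of two kinds:

– an edge inside a block, allowed only for $i\sim j$, of weight $k_ik_j\,\partial_{x_j}(x_i-x_j)^{-1}$;

– an edge coming from $\eta$, allowed for every pair, of weight $k_ik_j\,\partial_{x_j}E(z_i,z_j)$.

The blocks are the connected components of the edges of the first kind, so the kinds of the edges can be chosen independently. The weights of the second kind are power series in $z_i,z_j$. Hence the residues of different blocks can be merged into one residue, taken in decreasing order of the indices.

By (3.5), the sum of the allowed weights is $k_ik_j\,\partial_{x_j}E_{ij}$ for every pair $i,j$. Writing $\Theta=\sum\varepsilon_I\Theta_I$ and $V=\sum\varepsilon_IV_I$, we obtain
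$$\Theta_I(u)=\frac1{k_1\prod_Ik_j}\Bigl[\prod_Iz_j^{k_j}\Bigr]\Bigl(uz_1-\frac1{z_1}\Bigr)e^{u\sum_Ik_jz_j}\sum\prod e_{ij},\tag{3.6}$$
$$nV_I(u)=\frac1{\prod_Ik_j}\Bigl[\prod_Iz_j^{k_j}\Bigr]e^{u\sum_Ik_jz_j}\sum\prod e_{ij}.\tag{3.7}$$
The sum in (3.6) is over trees on $I$ rooted at $1$. The sum in (3.7) is over trees on $I\cup\{0\}$ rooted at $0$ in which $0$ has exactly one child. The products are over the pairs (parent $i$, child $j$). Similar sums over trees occur in the relations between higher order moments and free cumulants [2].

Lagrange inversion applied to (3.4) now yields
$$[q^n]F_{0,\alpha}=\frac1n\,[u^n\varepsilon_J]\ e^{nu}\,e^{nV(u)}\,u\Theta'(u).\tag{3.8}$$

### 3.4. Proof of Theorem 1.1

The right-hand side of (3.8) is a sum over forests on $\{0,1,\dots,N\}$ consisting of two trees, rooted at $0$ and at $1$. The operator $u\,d/du$ acts on the weight of the second tree.

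Assign the degrees $\deg z_j=1$ and $\deg u=-2$. Then $e_{ij}$ has degree $1$ for $i\ge1$, while $uz_1-1/z_1$ and $uz_j$ have degree $-1$. The term of order $l$ of the exponential in (3.6) therefore contributes only to the power $u^b$ with $b=1+\frac12(a(I)+l)$. So $u\,d/du$ amounts to inserting the factor
$$1+\tfrac12\sum_{i\in I}(k_i-1+k_iuz_i)=\sum_{i\in I}M_{1i}.$$

It remains to recognize $\det M$, which is done as in the matrix-tree theorem. Let $\mathbf b_1,\dots,\mathbf b_N$ be the standard row vectors, and let $\mathbf b_0=0$. The $j$th row of $M$, for $j\ge2$, is $\sum_ie_{ij}(\mathbf b_j-\mathbf b_i)$. Expanding by multilinearity means choosing a parent $i$ for every $j\ge2$.

A choice containing a cycle gives linearly dependent rows. Any other choice is a forest rooted at $0$ and $1$. Let $I$ be the vertex set of the tree rooted at $1$. Modulo the chosen rows, $\mathbf b_j$ equals $\mathbf b_1$ for $j\in I$ and equals $0$ otherwise. The chosen rows together with $\mathbf b_1$ form a matrix that becomes unitriangular when parents are listed before children. Thus the forest contributes $\prod e_{ij}\cdot\sum_{i\in I}M_{1i}$, as required. The theorem is proved. ∎

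**Corollary 3.3.** *The quantity $n!\,n^{-n}[q^n]F_{0,\alpha}$ is a Laurent polynomial in $n$ of degree exactly $N-3$.*

*Proof.* We have $[u^n]u^be^{nu}=\frac{n^n}{n!}\cdot\frac{(n)_b}{n^b}$. So (3.8) gives a Laurent polynomial of degree at most $N-2$, and the coefficient of $n^{N-2}$ is $\Theta'_{\{1\}}(1)\prod_{j\ge2}V_{\{j\}}(1)$. This coefficient vanishes, because (3.6) gives $u\Theta'_{\{1\}}=k_1^{k_1-1}u^{k_1}(1-u)/k_1!$.

On the other hand, the tuples of permutations counted by $F_{0,\alpha}$ include those in which all $N$ prescribed cycles are disjoint. By (1.1), these already contribute a positive quantity of order $n^{N-3}$. ∎

## § 4. Coverings of arbitrary genus

We use two integrable hierarchies. The KP hierarchy gives Theorem 1.3 and reduces the behavior of $F_{g,\alpha}$ at $T=\infty$ to the case $c=1$. In that case the Toda hierarchy gives the positivity needed for Theorem 1.4.

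### 4.1. Proof of Theorem 1.3

Let $Z(t)=\sum_\lambda w(\lambda)\exp\sum t_mp_m(\lambda)$. Restrict the sum to diagrams with at most $\nu$ rows, and put $l_i=\lambda_i-i+\frac12$. By the dimension formula, the restricted sum equals
$$\sum_{l_1>\dots>l_\nu}\ \prod_{i<j}(l_i-l_j)^2\prod_i\rho_\nu(l_i)e^{\sum t_ml_i^m}$$
for a weight $\rho_\nu$ independent of $t$, up to the exponential of an affine function of $t$. This is a Hankel determinant of moments, a standard tau function of the KP hierarchy. It agrees with $Z$ modulo $Q^{\nu+1}$, so $Z$ is a tau function as well. On $Z$ we have $\partial_{t_1}=D$ and $\partial_{t_2}=2\partial_\beta$.

Put $[x]=(x^{-m}/m)_{m\ge1}$. For the moment, define $\chi_\pm$ and $K$ by
$$\chi_\pm(x)=\frac{Z(t\mp[x])}{Z(t)},\qquad K(x,y)=\frac{Z(t+[x]-[y])}{(x-y)Z(t)}.$$
We use three standard properties of tau functions [7]: the linear equations for the wave functions, the differential Fay identity, and the determinantal Fay identity (for the last, see also [1]). In our notation they read
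$$xD\chi_\pm=\bigl(\partial_\beta\mp\tfrac12D^2\mp(D^2\log Z)\bigr)\chi_\pm,\tag{4.1}$$
$$(x-y-D)K(x,y)=\chi_-(x)\chi_+(y),\tag{4.2}$$
$$\Bigl\langle\det\Bigl(\frac{R_\lambda(y_j)}{(x_i-y_j)R_\lambda(x_i)}\Bigr)\Bigr\rangle=\det\bigl(K(x_i,y_j)\bigr)\qquad(t=0).\tag{4.3}$$
At $t=0$ we have $\log Z=\mathcal H$, and $\chi_\pm=1$ for $Q=0$. Hence (4.1) and (4.2) show that $\chi_\pm$ and $K$ are the series of Sec. 1.2. The present definition also shows that $K-1/(x-y)$ is a power series in $1/x,1/y$.

Multiply the formulas (2.3) for the pure sets $I\cap J_i$. The products of the $H_\lambda$ telescope:
$$H_\lambda(x)\cdots H_\lambda(x-k+1)=(x)_k\,\frac{R_\lambda(x-k+\frac12)}{R_\lambda(x+\frac12)}.$$
Moreover, Cauchy's determinant gives
$$\det\Bigl(\frac1{x_i-x_j+k_j}\Bigr)_{i,j\in I}=\prod_{j\in I}k_j^{-1}\prod_{i<j\text{ in }I}C_{ij}.$$
Averaging and applying (4.3), we get $\langle f_I\rangle=\Delta_I$. Möbius inversion of (2.1) completes the proof. ∎

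### 4.2. Leading terms at $T=\infty$

The *degree* of a rational function of $T$ is its order of growth at infinity. Consider the ring $\mathbb Q[(1-T)^{\pm1}]((\beta))$. We say that $\sum\beta^iG_i(T)$ has *degree at most $e$* if $\deg G_i\le e-i$ for all $i$. Its *symbol* in degree $e$ is
$$\sum_i\Bigl(\lim_{T\to\infty}T^{i-e}G_i(T)\Bigr)\tau^{e-i}\in\mathbb Q((1/\tau)).$$
Symbols are multiplicative.

The operator $D=\frac T{1-T}\partial_T$ lowers the degree by one and acts on symbols as $-\partial_\tau$. The operator $\partial_\beta$ at fixed $Q$ equals $\partial_\beta|_T+2\beta^{-1}D$. It also lowers the degree by one, and it acts on symbols of degree zero as $-\tau\partial_\tau$.

Let $F_{g,\mu}$ be the series for a single fiber with $\ell$ labeled points of multiplicities $\mu_j\ge1$. Kazarian's formula, a consequence of the ELSV formula [5] presented in [21, Sec. 3.2], states that for $2g-2+\ell>0$
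$$F_{g,\mu}=T^{|\mu|}(1-T)^{2-2g-\ell}\times\Bigl(\text{a polynomial in }\frac T{1-T}\Bigr).$$
The empty partition is allowed here. In genus zero, Hurwitz's formula is equivalent to
$$DF_{0,\mu}=\prod_j\frac{\mu_j^{\mu_j}}{\mu_j!}\cdot D^{\ell-1}\frac{T^{|\mu|}}{|\mu|}.\tag{4.4}$$
Also $D^{-1}T^m=T^m/m-T^{m+1}/(m+1)$. Thus $\deg F_{g,\mu}\le|\mu|-\ell+2-2g$ whenever $\ell\ge1$ or $g\ge2$.

By (2.1), each $\langle f_\mu\rangle$ has degree at most zero. The same is then true of $\langle f\rangle$ for every $f\in\Lambda$; denote its symbol by $\hat f$. In $\langle p_1\rangle=D\mathcal H$, genus zero contributes $\beta^{-2}(T-T^2/2)$, genus one contributes a constant to the symbol, and the higher genera have negative degree. Hence $\hat p_1'=-\tau$.

The estimate in the next lemma is an analogue, at $T=\infty$, of the approximate factorization of characters [18].

**Lemma 4.1.** *For $l\ge2$ and $f_1,\dots,f_l\in\Lambda$, the cumulant $\langle f_1;\dots;f_l\rangle$ has degree at most $1-l$. Its symbol in this degree is*
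$$\partial_\tau^{\,l-2}\bigl(\tau^{1-l}\hat f_1'\cdots\hat f_l'\bigr).$$

*Proof.* We start with the generators. Write $X_{a_1\dots a_l}=\partial_{t_{a_1}}\cdots\partial_{t_{a_l}}\log Z$, which equals $\langle p_{a_1};\dots;p_{a_l}\rangle$ at $t=0$. Call $\sum a_i$ its weight. With $\nabla_x=\sum x^{-m}\partial_{t_m}/m$, equation (4.2) becomes
$$(e^{\nabla_x}-1)(1-e^{-\nabla_y})\log Z=\log\Bigl(1-\frac{(e^{\nabla_x-\nabla_y}-1)D\log Z}{x-y}\Bigr).$$
Take the coefficient of $x^{-a_1}y^{-a_2}$, differentiate in $t_{a_3},\dots,t_{a_l}$, and set $t=0$. This gives
$$X_{a_1a_2a_3\dots a_l}=\frac{a_1a_2}{a_1+a_2-1}\,DX_{a_1+a_2-1,a_3\dots a_l}+\cdots.\tag{4.5}$$
The omitted terms are multiples of cumulants of the same weight with more than $l$ indices, and of products of factors $DX_{\dots}$ of smaller weight with at least $l$ indices in total.

We argue by induction on the weight and, for fixed weight, by descending induction on $l$. The bound for one index is already known. The omitted terms have degree at most $-l$, and the displayed term has degree at most $1-l$. This proves the bound.

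Since $X_{2a}=2\partial_\beta X_a$, formula (4.5) gives $\tau\hat p_a'/a=\hat p_{a+1}'/(a+1)$. Therefore $\hat p_a'=-a\tau^a$. Iterating (4.5), with $b=1+\sum(a_i-1)$, we find that the symbol of $X_{a_1\dots a_l}$ is
$$\frac{a_1\cdots a_l}{b}(-\partial_\tau)^{l-1}\hat p_b=(-1)^la_1\cdots a_l\,\partial_\tau^{\,l-2}\tau^b,$$
as claimed.

By multilinearity, it remains to treat nonconstant monomials in the $p_a$. We use induction on the total number of factors minus the number of arguments, together with the identity
$$\langle ff^*;f_1;\dots;f_l\rangle=\langle f;f^*;f_1;\dots;f_l\rangle+\sum_{I\subset\{1,\dots,l\}}\langle f;(f_i)_{i\in I}\rangle\,\langle f^*;(f_i)_{i\notin I}\rangle .$$
The first term has degree at most $-l-1$, and the sum has degree at most $-l$. Define $\zeta$ by $\zeta=\tau+\sum\varepsilon_i\hat f_i'(\zeta)/\zeta$. By Lagrange inversion, the asserted symbol of $\langle f;(f_i)_{i\in I}\rangle$ is $[\varepsilon_I]\hat f(\zeta)$. So the symbol of the sum is $[\varepsilon_1\cdots\varepsilon_l]\,\hat f(\zeta)\hat f^*(\zeta)$. The case $l=0$ gives $\widehat{ff^*}=\hat f\hat f^*$, and the lemma follows. ∎

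A partition of $J$ into pure blocks has at least $c$ blocks, and only $\{J_1,\dots,J_c\}$ has exactly $c$. By (2.2) and the lemma, $\mathcal F_J$ has degree at most $1-c$. Equivalently,
$$F_{g,\alpha}=\gamma_gT^d+O(T^{d-1}),\qquad d=\kappa+3-2g,\tag{4.6}$$
for some constants $\gamma_g$. Let $\Gamma_J=\sum_g\gamma_g\tau^{\kappa+3-2g}$ be the symbol of $\mathcal F_J$. The same argument applied to a pure set $B$ shows that $\Gamma_B=\hat L_B$. Hence
$$\Gamma_J'=\partial_\tau^{\,c-1}\bigl(\tau^{1-c}\,\Gamma_{J_1}'\cdots\Gamma_{J_c}'\bigr).\tag{4.7}$$

### 4.3. Positivity for a single fiber

Let $s_\lambda(v)$ be the Schur function in the power sums $v=(v_1,v_2,\dots)$. Put
$$\mathcal Z(Q;v)=\sum_\lambda Q^{|\lambda|}e^{\beta\sum c_\square}\frac{\dim\lambda}{|\lambda|!}s_\lambda(v),\qquad U(Q)=Q\,\frac{\mathcal Z(Qe^\beta;v)\,\mathcal Z(Qe^{-\beta};v)}{\mathcal Z(Q;v)^2}.$$
For $y\in\mathbb R^{k-1}$, set $y_0=0$ and
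$$\omega(y)=\prod_{i=1}^{k-1}\#\bigl\{j\ge0:\ |y_j|<|y_i|,\ |y_i-y_j|<1\bigr\}.$$
This function is bounded and has compact support.

**Lemma 4.2.** *For $k\ge1$ we have*
$$D\,\frac{\partial\log\mathcal Z}{\partial v_k}=\frac{\beta^{k-1}}{k!}\,U(Q)\int_{\mathbb R^{k-1}}\omega(y)\prod_{i=1}^{k-1}U(Qe^{\beta y_i})\,dy.\tag{4.8}$$
*The moment $\int\omega(y)\prod y_i^{b_i}\,dy$ is positive if $\sum b_i$ is even, and zero otherwise.*

*Proof.* By Okounkov's theorem [15], $\mathcal Z$ is a tau function of the two-dimensional Toda hierarchy, with the second set of times equal to $(1,0,0,\dots)$. Differentiation in the first of these times is $D$. The tau functions of charges $\pm1$ are $Q^{1/2}e^{\pm\beta/8}\mathcal Z(Qe^{\pm\beta};v)$.

Put $\{z\}=(z,z^2,\dots)$, $\xi=\log Q$, and $\psi_\pm(z,\xi)=\mathcal Z(Q;v\pm\{z\})/\mathcal Z(Q;v)$. The bilinear identity of the hierarchy [20], for charges differing by two and times differing by $\{z\}-\{z'\}$, reads
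$$D\,\frac{\mathcal Z(Q;v+\{z\}-\{z'\})}{\mathcal Z(Q;v)}=(z-z')\,U\,\psi_+(z,\xi+\beta)\,\psi_-(z',\xi-\beta).$$
Regard $U$ as a function of $\xi$. The specializations $z'=0$, $z=0$ and $z'\to z$ give
$$\psi_\pm(z,\xi)=1\pm z\int_{-\infty}^\xi U(\xi')\,\psi_\pm(z,\xi'\pm\beta)\,d\xi',\tag{4.9}$$
$$\sum_kkz^kD\,\frac{\partial\log\mathcal Z}{\partial v_k}=zU\,\psi_+(z,\xi+\beta)\,\psi_-(z,\xi-\beta).\tag{4.10}$$
Linear equations of the form (4.9) appear in Takasaki's work [19].

It suffices to consider real $\beta>0$. Iterating (4.9) expresses the coefficient of $z^m$ in $\psi_+(z,\xi+\beta)\psi_-(z,\xi-\beta)$ as an integral of $U(\xi_1)\cdots U(\xi_m)$ against a kernel independent of $U$. To find the symmetrization of this kernel, we may let $U$ be any continuous function with compact support.

For $\Omega\subset\mathbb R$ introduce the partition function of hard rods
$$\Xi(\Omega)=\sum_m\frac{(-z)^m}{m!}\int_{\Omega^m}\prod_iU(\xi_i)\prod_{i<j}\mathbf 1_{|\xi_i-\xi_j|\ge\beta}\ d\xi_1\cdots d\xi_m .$$
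Singling out the rightmost or the leftmost rod shows that the solutions of (4.9) are
$$\psi_-=\Xi\bigl((-\infty,\xi)\bigr),\qquad\psi_+=\Xi\bigl((\xi,\infty)\bigr)/\Xi(\mathbb R).$$
The product $\psi_+\psi_-$ in (4.10) is therefore $\Xi(\mathbb R\setminus[\xi-\beta,\xi+\beta])/\Xi(\mathbb R)$.

Put $\xi_i=\xi+\beta y_i$ and apply the Mayer expansion, that is, write each indicator as $1-\mathbf 1_{|y_i-y_j|<1}$ and multiply out. The coefficient of $(-z)^m/m!$ in the ratio has the kernel $\sum(-1)^{\#\text{edges}}$. The sum is over the connected spanning subgraphs of the graph on $\{0,\dots,m\}$ in which $i,j$ are adjacent if $|y_i-y_j|<1$. By Whitney's formula, it is the linear coefficient of the chromatic polynomial of this graph.

Color the vertices in increasing order of $|y_i|$. The earlier neighbors of a vertex all lie on one side of it, so they are pairwise adjacent. Hence the linear coefficient is $(-1)^m\omega(y)$, which proves (4.8).

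For the second assertion, fix the absolute values $|y_i|$ and let $\theta_i$ be the sign of $y_i$. Each indicator $\mathbf 1_{|y_i-y_j|<1}$ equals $0$, $1$ or $(1+\theta_i\theta_j)/2$. So, as in the proof of the first Griffiths inequality, $\omega$ is an even polynomial in the signs with nonnegative coefficients. Summing over the signs shows that the odd moments vanish and the even moments are nonnegative.

If all the $|y_i|$, $i\ge1$, lie in $(\frac12,1)$, then the $i$th factor of $\omega$ is $1+\sum(1+\theta_i\theta_j)/2$, summed over the earlier $j\ge1$. On this region every even square-free monomial in the signs occurs in $\omega$. The even moments are therefore positive. ∎

**Proposition 4.3.** *Let $c=1$. Then $\Gamma_J'=(-1)^N\tau\,G(\tau)$, where*
$$G=\sum_{0\le2g\le|\alpha|}G_g\tau^{|\alpha|-2g}$$
*and all the $G_g$ are positive.*

*Proof.* Take $v_m=\delta_{m1}+\sum_{j\ge2}\varepsilon_j\delta_{m,k_j}$. Then $\log\mathcal Z=\mathcal H+\sum\varepsilon_I\mathcal F_I$, summed over the nonempty $I\subset J\setminus\{1\}$. At $\varepsilon=0$, the case $k=1$ of (4.8) gives $U=D^2\mathcal H$, and $\beta D^2\mathcal H$ has the symbol $-\hat p_1'=\tau$. The shift $e^{\beta yD}$ acts on symbols by $\tau\mapsto\tau-y$. So $\beta U$ has degree at most zero, with the symbol
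$$\widehat U(\tau)=\tau\exp\sum_I\varepsilon_I\bigl(\Gamma_I(\tau+1)-2\Gamma_I(\tau)+\Gamma_I(\tau-1)\bigr).$$
Multiply (4.8) for $k=k_1$ by $\beta$ and take symbols:
$$-\Gamma_J'=\frac1{k_1!}\,[\varepsilon_{J\setminus\{1\}}]\ \widehat U(\tau)\int\omega(y)\prod_{i=1}^{k_1-1}\widehat U(\tau-y_i)\,dy.\tag{4.11}$$

We use induction on $N$. The second difference equals $\Gamma_I''+\Gamma_I''''/12+\cdots$. By the induction hypothesis, $(-1)^{|I|}[\varepsilon_I]\widehat U$ is thus a polynomial of degree $a(I)+1$, divisible by $\tau$, with nonnegative coefficients. Expand the integrand of (4.11) in powers of the $y_i$. By Lemma 4.2, $(-1)^N\Gamma_J'$ is a sum of polynomials with nonnegative coefficients, all divisible by $\tau$.

Consider the terms in which the whole of $\varepsilon_{J\setminus\{1\}}$ is taken from $\widehat U(\tau-y_1)$. The factors under the integral then have total degree $a(J)=|\alpha|$. Any even number $2g\le|\alpha|$ of derivatives can be distributed among them with a nonzero result, and the corresponding moment is positive. So the coefficient of $\tau^{|\alpha|+1-2g}$ is positive. Exponents of the other parity, or exceeding $|\alpha|+1$, are excluded by the definition of $\Gamma_J$. ∎

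### 4.4. Proof of Theorem 1.4

Let $G^{(i)}$ be the polynomial of Proposition 4.3 for $\alpha_i$. Formula (4.7) becomes
$$\sum_g(\kappa+3-2g)\,\gamma_g\,\tau^{\kappa+2-2g}=(-1)^N\partial_\tau^{\,c-1}\bigl(\tau\,G^{(1)}\cdots G^{(c)}\bigr).\tag{4.12}$$
There is no cancellation on the right-hand side. Hence, for $d\ge1$, we have $\gamma_g\ne0$ exactly when $g\le\sum\lfloor|\alpha_i|/2\rfloor$.

Put $Y=T/(1-T)=\sum_{n\ge1}n^nq^n/n!$, so that $Y^2=\sum A_nq^n/n!$. Since $DY=Y(1+Y)^2$, the series $D^iY$ and $D^iY^2$ with $i\ge0$ are polynomials in $Y$ of degrees $2i+1$ and $2i+2$. In particular, they are bounded at $T=\infty$. For $m\ge1$, the series $D^{-m}Y$ is a polynomial in $T$ with leading term $(-1)^{m-1}T^m/m!$. Together with $1$, all these series form a basis of $\mathbb Q[(1-T)^{\pm1}]$, as observed in [21].

Expand $F_{g,\alpha}$ in this basis. By (4.6), no $D^{-m}Y$ with $m>\max(d,0)$ occurs. This gives the required representation and, for $d\ge1$,
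$$P(0)\operatorname{aut}\alpha=(-1)^{d-1}d!\,\gamma_g.\tag{4.13}$$
Two representations would differ by a rational function of $T$ that is a polynomial in $q=Te^{-T}$ without constant term. Such a function is zero, which proves uniqueness. The theorem is proved. ∎

## § 5. Applying the formulas to the strata of Hurwitz spaces

### 5.1. Degrees of strata in genus zero

*Proof of Theorem 1.2.* Apply Theorem 1.4 with $g=0$, so that $d=\kappa+3$. By Corollary 3.3, $F_{0,\alpha}$ is a finite linear combination of the series $D^iY$ alone, and the largest $i$ that occurs is $N-3$. Thus $\widetilde P=0$ and $\deg P=\kappa+N$.

By (4.4), the leading coefficient of $G^{(i)}$ is
$$G^{(i)}_0=\frac{(|\alpha_i|+\ell(\alpha_i)-1)!}{(|\alpha_i|+1)!}\prod_{j\in J_i}\frac{k_j^{k_j}}{k_j!}.$$
The leading term of (4.12) gives $(\kappa+3)!\,\gamma_0=(-1)^N(|\alpha|+1)!\prod_iG_0^{(i)}$. Substituting this in (4.13), we obtain the stated value of $P(0)$. ∎

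Suppose that no $\alpha_i$ equals $1^1$. In the normalization of [9, Sec. 4.2], the degree of the corresponding stratum is then
$$\deg\sigma_{\alpha_1,\dots,\alpha_c}=\frac{n^{n-3-\kappa}P(n)}{|\operatorname{Aut}(\alpha_1,\dots,\alpha_c)|},$$
where the denominator counts the permutations of equal partitions. Theorem 1.1 thus gives the degrees of all the strata. These include the strata of codimension at least three, where nonisolated singularities obstruct the method of [9].

### 5.2. Examples

Let all the $k_j$ equal $3$, with the critical points in distinct fibers. Formulas (3.6) and (3.7) give
$$\Theta_{\{1\}}=\tfrac12u^3-\tfrac38u^4,\qquad\Theta_{\{1,2\}}=\tfrac13u^3+\tfrac12u^4-3u^5,\qquad\Theta_{\{1,2,3\}}=-u^4-30u^6,$$
$$V_{\{2\}}=u+\tfrac72u^2,\qquad V_{\{2,3\}}=2u^2+20u^3 .$$
By (3.8),
$$h_{0,n;2^1,2^1}=\frac34(27n^2-137n+180)\frac{(2n-6)!}{(n-3)!}\,n^{n-6},$$
$$h_{0,n;2^1,2^1,2^1}=\frac18(729n^3-6723n^2+21026n-22680)\frac{(2n-8)!}{(n-4)!}\,n^{n-7}.$$
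The first formula is the first one in [9, Theorem 1.2]. The second gives $1$ and $55$ for $n=4$ and $n=5$, in agreement with the character tables of $S_4$ and $S_5$. The constant terms $P(0)$ are $270$ and $17010$, as Theorem 1.2 requires.

For $\alpha_i=2^1$, formula (4.11) gives $G=\frac32\tau^2+\frac38$. By (4.12), the series $F_{g,(2^1,2^1)}$ for $g=0,1,2$ grow at infinity as $\frac94T^5$, $\frac98T^3$ and $\frac9{64}T$, respectively.

### 5.3. On remaining questions

The determinant in Theorem 1.1 contains terms of both signs. For $c=2$ a formula without cancellations is given in [4]; we have not found one for $c\ge3$. Also, our method computes the degrees of the strata, but not their cohomology classes.
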